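# Hochschild (co)homology of inverse semigroup crossed products: no flatness hypothesis, and the optimal condition on the domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Khrypchenko and Simón constructed Hochschild–Serre type spectral sequences for crossed products by unital inverse monoid actions, under extra hypotheses. We prove that these sequences exist for every unital action over every commutative ring. We then extend them to Fell bundles and to non-unital domains. For actions over a field we determine exactly which families of domains are allowed: every finite sum of domains must be a stratifying ideal. We give applications to graded algebras, free inverse monoids and Steinberg algebras.

## 1. Introduction

Throughout, $K$ is a commutative unital ring, $\otimes=\otimes_K$, and $A$ is a unital $K$-algebra. Put $A^{\rm ev}=A\otimes A^{\rm op}$. As in [DKS],
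$$H_n(A,M)=\operatorname{Tor}_n^{A^{\rm ev}}(A,M),\qquad H^n(A,M)=\operatorname{Ext}^n_{A^{\rm ev}}(A,M).$$

Let $S$ be an inverse monoid with its natural partial order and semilattice of idempotents $E$. Write $d(s)=s^{-1}s$ and $r(s)=ss^{-1}$. The module $KE$ carries the left and right conjugation actions of $S$. For a left $KS$-module $V$, [DKS] defines $H_p(S,V)=\operatorname{Tor}_p^{KS}(KE,V)$ and $H^p(S,V)=\operatorname{Ext}^p_{KS}(KE,V)$.

An *action* of $S$ on $A$ is a monoid homomorphism $\theta$ into the partial bijections of $A$ such that each $\theta_s:I_{d(s)}\to I_{r(s)}$ is an algebra isomorphism between idempotent ideals. These ideals, the *domains*, satisfy $I_{ef}=I_e\cap I_f=I_eI_f$. The action is *unital* if each $I_e$ is generated by a central idempotent $1_e$.

The crossed product $A\rtimes S$ is the quotient of $\bigoplus_s I_{r(s)}\delta_s$, with product
$$(a\delta_s)(b\delta_t)=\theta_s(\theta_{s^{-1}}(a)b)\delta_{st},$$
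by the relations $a\delta_s=a\delta_t$ for $s\le t$. It is associative because the domains are idempotent [DE, EV].

### Previous results

Let $\theta$ be unital, $\Lambda=A\rtimes S$, and $M$ a $\Lambda$-bimodule. In [DKS, §§4–5] the spectral sequences
$$H_p(S,H_q(A,M))\Rightarrow H_{p+q}(\Lambda,M),\qquad H^p(S,H^q(A,M))\Rightarrow H^{p+q}(\Lambda,M)\tag{1}$$
are obtained in two cases:

- $K$ is a field and $\Lambda^{\rm ev}$ is flat over $A^{\rm ev}$;
- $S$ is $E$-unitary and $A$ is $K$-flat.

Over a field, without the flatness assumption, their sequences have unidentified derived functors in place of $H_q(A,M)$ and $H^q(A,M)$.

Analogous sequences were found for unital partial group actions by Alvares, Alves and Redondo [AAR], for twisted ones by Dokuchaev and Jerez [DJ], and for epsilon-strongly graded algebras by Jerez [Je]. These are the strongest results I know of, and all of them require unital domains.

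### New results

**Theorem A.** *For every unital action of any inverse monoid, over any commutative ring, $\Lambda$ is flat over $A$ and $\Lambda^{\rm ev}$ is flat over $A^{\rm ev}$, on both sides. Both spectral sequences (1) exist for every $\Lambda$-bimodule $M$.*

This follows from a more general theorem, which needs some definitions.

A *Fell bundle* over $S$ (an algebraic version of the saturated bundles in [BE]) consists of:

- $K$-modules $\Lambda_s$ with associative bilinear products $\Lambda_s\times\Lambda_t\to\Lambda_{st}$ such that $\Lambda_s\Lambda_t=\Lambda_{st}$;
- injective linear maps $\Lambda_s\to\Lambda_t$ for $s\le t$, which are functorial and preserve products. We treat them as inclusions.

We require that $\Lambda_1=A$ and that $1_A$ acts as the identity on every $\Lambda_s$. The domains are the ideals $I_e=\Lambda_e$ of $A$. The algebra of the bundle is $\Lambda=\operatorname{colim}_{(S,\le)}\Lambda_s$. An action gives the bundle $\Lambda_s=I_{r(s)}\delta_s$, whose algebra is $A\rtimes S$.

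An ideal $I$ of $A$ is *s-unital* if $x\in Ix\cap xI$ for all $x\in I$. It is *stratifying* if $\operatorname{Tor}^A_n(A/I,A/I)=0$ for all $n>0$.

For an ideal $T$ of $S$, *Loganathan's category* $L(T)$ has object set $E(T)=E\cap T$. Its arrows $e\to f$ are the elements $s$ with $d(s)=e$ and $r(s)\le f$. Composition is multiplication. Its cohomology is Lausch's inverse semigroup cohomology [Log].

**Theorem B.** *Let $\Lambda$ be the algebra of a Fell bundle over $S$. Assume one of the following:*

*(a) every $I_e$ is s-unital, with $K$ arbitrary;*

*(b) $K$ is a field, the bundle comes from an action, and every finite sum of domains is stratifying.*

*Then for every $\Lambda$-bimodule $M$ the modules*
$$\mathcal H_q(e)=\operatorname{Tor}_q^{A^{\rm ev}}(I_e,M),\qquad \mathcal H^q(e)=\operatorname{Ext}^q_{A^{\rm ev}}(I_e,M)$$
*form a covariant and a contravariant functor on $L(S)$. There are first quadrant spectral sequences, natural in $M$,*
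$$E^2_{p,q}=H_p(L(S),\mathcal H_q)\Rightarrow H_{p+q}(\Lambda,M),\qquad E_2^{p,q}=H^p(L(S),\mathcal H^q)\Rightarrow H^{p+q}(\Lambda,M).\tag{2}$$
*More generally, let $T$ be an ideal of $S$ and $\Lambda_T=\sum_{t\in T}\Lambda_t$. Then (2) holds with $L(T)$ in place of $L(S)$ and with abutments $\operatorname{Tor}_*^{\Lambda^{\rm ev}}(\Lambda_T,M)$ and $\operatorname{Ext}^*_{\Lambda^{\rm ev}}(\Lambda_T,M)$.*

The last assertion covers non-unital algebras and inverse semigroups without identity, by adjoining identities to both.

A flat idempotent ideal is stratifying. So, over a field, (b) covers all actions on hereditary or von Neumann regular algebras. It also covers algebraic crossed products of C\*-algebras by actions with closed domains, since finite sums of closed ideals are closed and closed ideals are flat [Wo]. In case (b), $\Lambda^{\rm ev}$ need not be flat over $A^{\rm ev}$ (see §6).

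The condition in (b) is optimal.

**Theorem C.** *Let $K$ be a field and $E$ a semilattice with identity. Let $(I_e)_{e\in E}$ be idempotent ideals of $A$ with $I_1=A$ and $I_{ef}=I_e\cap I_f$. The following are equivalent.*

*(i) Every finite sum of the $I_e$ is stratifying.*

*(ii) For every action with these domains of an inverse monoid $S$ with semilattice $E$, and every bimodule $M$, there is a homology spectral sequence as in (2), for some functors $\mathcal H_q$ such that $\mathcal H_q(1)=H_q(A,M)$ with the usual action of the group of units of $S$.*

*(iii) The analogue of (ii) holds in cohomology.*

The usual action of a unit $g$ is the one induced by $\theta_g$ and conjugation by $\delta_g$.

The main step is to show that the bimodule $\Lambda$ is the homotopy colimit over $L(S)$ of the bimodules $\Lambda\otimes_AI_e\otimes_A\Lambda$. For a group, this is the familiar mechanism behind the spectral sequence of a strongly graded algebra [Lor].

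## 2. Three lemmas on the homology of categories

For a functor $F$ from a small category $\mathcal C$ to modules, the bar complex
$$C_n(\mathcal C,F)=\bigoplus_{c_0\to\cdots\to c_n}F(c_0)$$
computes the derived colimits $H_n(\mathcal C,F)=\operatorname{Tor}_n^{\mathcal C}(K,F)$. For contravariant $F$, the analogous product complex computes $H^n(\mathcal C,F)=\operatorname{Ext}^n_{\mathcal C}(K,F)$.

Given $j:\mathcal C\to\mathcal D$ and a covariant functor $\Phi$ on $\mathcal C$, there is a spectral sequence
$$H_p\bigl(\mathcal D,\ x\mapsto H_q(j/x,\Phi)\bigr)\Rightarrow H_{p+q}(\mathcal C,\Phi),\tag{3}$$
where $j/x$ is the comma category [GZ, Appendix II, §3]. For $q=0$ the coefficient functor is the left Kan extension of $\Phi$.

Write ${\downarrow}s=\{t:t\le s\}$. The map $d$ is an order isomorphism ${\downarrow}s\to{\downarrow}d(s)$, so ${\downarrow}s$ is a meet-semilattice. The set $E$ and all one-sided ideals of $S$ are down-sets.

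Let $P\subseteq S$ be a down-set. Call a functor $F$ on the poset $P$ *distributive* if its transition maps are injective and, for all $p\in P$ and all down-sets $U,V\subseteq{\downarrow}p$,
$$F_U\cap F_V=F_{U\cap V},\qquad\text{where }F_U=\sum_{u\in U}F(u)\subseteq F(p).$$

**Lemma 2.1.** *Let $F$ be distributive and $W\subseteq P$ a down-set. Then $H_n(W,F)=0$ for $n>0$, and $\operatorname{colim}_WF\to\operatorname{colim}_PF$ is injective. The images $F_W$ satisfy $F_W\cap F_{W'}=F_{W\cap W'}$.*

*Proof.* Write $C(W)=C_\bullet(W,F)$. This construction commutes with directed unions. A chain lies in a down-set exactly when its top element does, so we have an exact sequence
$$0\to C(W\cap W')\to C(W)\oplus C(W')\to C(W\cup W')\to0.\tag{4}$$

First we show that $C(U)$ resolves $F_U\subseteq F(p)$ for every down-set $U\subseteq{\downarrow}p$. We may assume that $U$ has finitely many generators, say $n$. The claim is clear for $n=0$, and for $n=1$ because $U$ then has a maximum.

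For $n\ge2$ write $U=U'\cup{\downarrow}u$, where $U'$ has $n-1$ generators. Then $U'\cap{\downarrow}u$ is generated by their $n-1$ meets with $u$. The sequence (4) maps to
$$0\to F_{U'\cap{\downarrow}u}\to F_{U'}\oplus F(u)\to F_U\to0,$$
which is exact by distributivity. Induction and the five lemma prove the claim.

Consequently, for any down-set $W$ and any $p$, the complex
$$C(W\cup{\downarrow}p)/C(W)\cong C({\downarrow}p)/C(W\cap{\downarrow}p)$$
has homology only in degree $0$. By induction and directed unions, the same holds for $C(W')/C(W)$ whenever $W\subseteq W'$. Taking $W=\emptyset$ gives the vanishing. Taking $W'=P$ gives the injectivity. The intersection formula then follows from (4). ∎

**Lemma 2.2.** *If a map of posets $\rho:P\to Q$ has a left adjoint $\sigma$, then $H_*(P,F\rho)\to H_*(Q,F)$ is an isomorphism for every $F$.*

*Proof.* The functor $F\mapsto F\rho$ is exact and preserves direct sums. It sends $K[Q(q,-)]$ to $K[P(\sigma q,-)]$, and both of these have colimit $K$. Apply it to a resolution of $F$ by sums of representable functors. ∎

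Regard the poset $E(T)$ as a subcategory of $L(T)$: the relation $e\le f$ is the arrow $e:e\to f$.

**Lemma 2.3.** *Let $\Phi$ be a distributive functor on $E(T)$, let $F$ be a functor on $L(T)$, and let $\eta:\Phi\to F|_{E(T)}$ be natural. Suppose that for each $f\in E(T)$ the maps $F(t)\eta_{d(t)}$ induce an isomorphism*
$$\operatorname{colim}_{t\in fS}\Phi(d(t))\to F(f).$$
*Then $H_n(L(T),F)=0$ for $n>0$, and $\eta$ induces $\operatorname{colim}_{E(T)}\Phi\cong\operatorname{colim}_{L(T)}F$.*

*Proof.* Apply (3) to $j:E(T)\to L(T)$. The objects of $j/f$ are the elements $t\in fS$. There is an arrow $t\to t'$, necessarily unique, exactly when $t=t'd(t)$. Hence $j/f$ is the poset $fS$.

The functor $\Phi\circ d$ is distributive on $fS$, because $d$ identifies ${\downarrow}t$ with ${\downarrow}d(t)$. By Lemma 2.1 the rows $q>0$ of (3) vanish. By hypothesis, $\eta$ identifies the Kan extension with $F$. Thus $H_*(L(T),F)\cong H_*(E(T),\Phi)$, and Lemma 2.1 applies again. ∎

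## 3. The structure of $\Lambda$ over $A$

We repeatedly use the fact that Tor can be computed from any resolution by modules that are acyclic for the relevant tensor functor.

If $I$ is stratifying, then
$$\operatorname{Tor}^A_*(X,Y)=\operatorname{Tor}_*^{A/I}(X,Y)\tag{5}$$
for all right and left $A/I$-modules $X$ and $Y$ (cf. [GL, §4]). Indeed, a free $A/I$-resolution of $X$ shows that $\operatorname{Tor}^A_{>0}(X,A/I)=0$. A free $A/I$-resolution of $Y$ then gives (5).

**Lemma 3.1.** *Suppose $IJ=JI$ and the ideals $I$, $J$, $IJ$, $I+J$ are stratifying. Then $I\cap J=IJ$, multiplication $I\otimes_AJ\to IJ$ is bijective, and $\operatorname{Tor}_{>0}^A(I,J)=0$.*

*Proof.* Put $C=A/(I+J)$. Then $N=(I\cap J)/IJ$ is a $C$-module. Consider the exact sequence
$$0\to N\to A/IJ\to A/I\oplus A/J\to C\to0.$$
By (5), each term is acyclic for $C\otimes_A-$. Tensoring therefore gives an exact sequence $0\to N\to C\to C\oplus C\to C\to0$. The map $C\to C\oplus C$ is the diagonal, so $N=0$.

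The displayed sequence is thus short exact. By (5) for $IJ$ and for $I$, its outer terms $A/IJ$ and $C$ are acyclic for $A/I\otimes_A-$. Hence $\operatorname{Tor}^A_{>0}(A/I,A/J)=0$. Finally, dimension shifting gives
$$\operatorname{Tor}_2^A(A/I,A/J)=\ker(I\otimes_AJ\to IJ),\qquad \operatorname{Tor}^A_{n+2}(A/I,A/J)=\operatorname{Tor}^A_n(I,J)\quad(n>0).\qquad∎$$

We also need standard facts about an s-unital ideal $I$ (see [To]). Any finite subset of $I$ has a common left unit and a common right unit in $I$. The module $A/I$ is flat on both sides. Sums and finite products of s-unital ideals are s-unital.

For a down-set $U\subseteq E$ put $I_U=\sum_{e\in U}I_e$. Then $I_UI_V=I_{U\cap V}$.

**Lemma 3.2.** *Under (a) or (b):*

*(H1) Multiplication $\Lambda_s\otimes_A\Lambda_t\to\Lambda_{st}$ is bijective, and $\operatorname{Tor}^A_{>0}(\Lambda_s,\Lambda_t)=0$.*

*(H2) $\Lambda_sI_U\cap\Lambda_sI_V=\Lambda_sI_{U\cap V}$ for all down-sets $U,V\subseteq E$.*

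*Under (a), each $\Lambda_s$ is flat over $A$ on both sides.*

*Proof.* Assume (a). Let $x_1,\dots,x_n\in\Lambda_s=I_{r(s)}\Lambda_s$. Choose $u\in I_{r(s)}$ with $ux_i=x_i$ for all $i$. Write $u=\sum_ky_kz_k$ with $y_k\in\Lambda_s$ and $z_k\in\Lambda_{s^{-1}}$. Then
$$x_i=\sum_ky_k(z_kx_i),\qquad z_kx_i\in A.$$
If $\sum_ix_ia_i=0$ with $a_i\in A$, then $\sum_i(z_kx_i)a_i=0$ for every $k$. So $\Lambda_s$ is right flat by the equational criterion. Left flatness is symmetric.

If $\sum_ix_iw_i=0$ with $w_i\in\Lambda_t$, then
$$\sum_ix_i\otimes w_i=\sum_ky_k\otimes z_k\Bigl(\sum_ix_iw_i\Bigr)=0.$$
This proves (H1). For (H2), any $x\in\Lambda_sI_V$ lies in $xI_V$. If also $x\in\Lambda_sI_U$, then $x\in\Lambda_sI_UI_V$.

Assume (b). The map $a\delta_s\mapsto\theta_{s^{-1}}(a)$ identifies the right module $\Lambda_s$ with $I_{d(s)}$. As a left module, $\Lambda_t$ is $I_{r(t)}$. The product of the bundle becomes multiplication in $A$ followed by $\theta_s$. So Lemma 3.1 gives (H1).

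That lemma also gives $I_U\cap I_V=I_{U\cap V}$ for finitely generated down-sets, and hence for all down-sets by directed unions. Applying this to $U\cap{\downarrow}d(s)$ and $V\cap{\downarrow}d(s)$ gives (H2). ∎

For the rest of this section and in §4, assume (a) or (b).

Inside $\Lambda_s$ we have $\Lambda_{se}=\Lambda_sI_e$. So (H2) says that $s\mapsto\Lambda_s$ is distributive on $S$. By Lemma 2.1, each $\Lambda_s$ embeds in $\Lambda$, and for down-sets $W,W'\subseteq S$,
$$C_\bullet(W,\Lambda_\bullet)\text{ resolves }\Lambda_W:=\sum_{w\in W}\Lambda_w,\qquad \Lambda_W\cap\Lambda_{W'}=\Lambda_{W\cap W'}.\tag{6}$$
We have $I_e\Lambda=\Lambda_{eS}$, and $\Lambda I_U=\Lambda_{d^{-1}(U)}$ for every down-set $U\subseteq E$. Hence (6) shows that $e\mapsto\Lambda I_e$ is distributive on $E$.

**Proposition 3.3.**

1. *$\operatorname{Tor}^A_{>0}(\Lambda,\Lambda_t)=0=\operatorname{Tor}^A_{>0}(\Lambda_t,\Lambda)$. Multiplication gives $\Lambda\otimes_A\Lambda_t\cong\Lambda I_{d(t)}$ and $\Lambda_t\otimes_A\Lambda\cong I_{r(t)}\Lambda$.*
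2. *$\operatorname{Tor}^A_{>0}(\Lambda,I_e\Lambda)=0$ for all $e\in E$.*
3. *Under (a), $\Lambda$ is flat over $A$ on both sides.*

*Proof.* 1. By (6) and (H1),
$$\operatorname{Tor}_n^A(\Lambda,\Lambda_t)=H_n(S,\ s\mapsto\Lambda_{st}).$$
The map $S\to Sd(t)$, $s\mapsto st$, has left adjoint $w\mapsto wt^{-1}$. Indeed, $wt^{-1}\le s$ implies $w=wt^{-1}t\le st$, and $w\le st$ implies $wt^{-1}\le stt^{-1}\le s$.

By Lemma 2.2, the displayed group is $H_n(Sd(t),\Lambda_\bullet)$. By (6), this is $\Lambda I_{d(t)}$ for $n=0$ and is zero otherwise. The map in degree $0$ is multiplication. The other statements are symmetric.

2. Use the resolution $C_\bullet(eS,\Lambda_\bullet)$ of $I_e\Lambda$. By part 1,
$$\operatorname{Tor}_n^A(\Lambda,I_e\Lambda)=H_n(eS,\ t\mapsto\Lambda I_{d(t)}).$$
The coefficient functor is distributive, so Lemma 2.1 applies.

3. The module $\Lambda$ is the directed union of the $\Lambda_W$ with $W$ finitely generated. By (6),
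$$\Lambda_{W\cup{\downarrow}s}/\Lambda_W\cong\Lambda_s/\Lambda_sI_U\cong\Lambda_s\otimes_AA/I_U,\qquad U=d(W\cap{\downarrow}s).$$
This is right flat, since $\Lambda_s$ and $A/I_U$ are. Flatness passes to extensions and directed unions. Left flatness is symmetric. ∎

## 4. Proof of Theorem B

Put
$$B(e)=\Lambda\otimes_AI_e\otimes_A\Lambda.$$
For an arrow $s:e\to f$ of $L(S)$ we have $s^{-1}fs=e$. By (H1), multiplication is an $A$-bimodule isomorphism $\Lambda_{s^{-1}}\otimes_AI_f\otimes_A\Lambda_s\to I_e$. Hence the formula
$$B(s)(\lambda\otimes yax\otimes\mu)=\lambda y\otimes a\otimes x\mu\qquad(y\in\Lambda_{s^{-1}},\ a\in I_f,\ x\in\Lambda_s)\tag{7}$$
defines a $\Lambda$-bimodule map $B(e)\to B(f)$.

If $s=e\le f$, then $x,y\in A$, so $B(s)$ is induced by the inclusion $I_e\subseteq I_f$. In particular $B$ preserves identities.

Let $t:f\to g$ be another arrow. Both $B(t)B(s)$ and $B(ts)$ send $\lambda\otimes yy'ax'x\otimes\mu$ to $\lambda yy'\otimes a\otimes x'x\mu$, where $y'\in\Lambda_{t^{-1}}$, $a\in I_g$ and $x'\in\Lambda_t$. Such elements span $B(e)$. So $B$ is a functor. The multiplication maps $B(e)\to\Lambda$ are compatible with all $B(s)$.

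**Proposition 4.1.** *For each ideal $T$ of $S$, multiplication makes $C_\bullet(L(T),B)$ a resolution of the bimodule $\Lambda_T$.*

*Proof.* We apply Lemma 2.3 to $\Phi(e)=\Lambda I_e$ and
$$\eta_e(\lambda a)=\lambda\otimes a\otimes1\qquad(\lambda\in\Lambda,\ a\in I_e).$$
These maps are well defined by Proposition 3.3(1), and they are natural on $E(T)$.

By Proposition 3.3(1) and (6),
$$B(f)\cong\Lambda\otimes_AI_f\Lambda\cong\operatorname{colim}_{t\in fS}\Lambda\otimes_A\Lambda_t.$$
Under this identification, (7) gives
$$B(t)\eta_{d(t)}(\lambda yax)=\lambda y\otimes ax\qquad(y\in\Lambda_{t^{-1}},\ a\in I_f,\ x\in\Lambda_t).$$
So $B(t)\eta_{d(t)}$ is the inverse of the multiplication isomorphism $\Lambda\otimes_A\Lambda_t\to\Lambda I_{d(t)}$, followed by the structure map to the colimit. This verifies the hypothesis of Lemma 2.3.

Thus the higher homology vanishes, and $\eta$ identifies $H_0$ with $\operatorname{colim}_{E(T)}\Phi$. By Lemma 2.1 this colimit is $\Lambda I_{E(T)}=\Lambda_T$. Finally, $\eta_e$ followed by multiplication is the inclusion of $\Lambda I_e$. So multiplication induces the isomorphism $H_0\cong\Lambda_T$. ∎

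**Lemma 4.2.** *There are natural isomorphisms*
$$\operatorname{Tor}_q^{\Lambda^{\rm ev}}(B(e),M)\cong\mathcal H_q(e),\qquad \operatorname{Ext}^q_{\Lambda^{\rm ev}}(B(e),M)\cong\mathcal H^q(e).$$

*Proof.* Let $P_\bullet\to I_e$ be a free $A^{\rm ev}$-resolution. Then $\Lambda\otimes_AP_\bullet\otimes_A\Lambda$ is a complex of free $\Lambda^{\rm ev}$-modules. By extension of scalars, it suffices to show that it resolves $B(e)$. Under (a), this follows from Proposition 3.3(3).

Under (b), $K$ is a field, so $P_\bullet$ is also a free resolution of right $A$-modules. By Proposition 3.3(1), $P_\bullet\otimes_A\Lambda$ resolves $I_e\Lambda$. Its terms are sums of copies of $A\otimes\Lambda$, so they are free left $A$-modules. Now apply Proposition 3.3(2). ∎

Lemma 4.2 and the functor $B$ make $\mathcal H_q$ and $\mathcal H^q$ into functors on $L(S)$.

Take a projective resolution $Q_\bullet\to M$ and an injective resolution $M\to J^\bullet$ over $\Lambda^{\rm ev}$. Form the first quadrant double complexes
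$$C_p(L(T),B)\otimes_{\Lambda^{\rm ev}}Q_q,\qquad \operatorname{Hom}_{\Lambda^{\rm ev}}(C_p(L(T),B),J^q).$$
Taking (co)homology in $p$ first and using Proposition 4.1, we see that the total complexes compute $\operatorname{Tor}_*^{\Lambda^{\rm ev}}(\Lambda_T,M)$ and $\operatorname{Ext}^*_{\Lambda^{\rm ev}}(\Lambda_T,M)$. Taking it in $q$ first gives $C_p(L(T),\mathcal H_q)$ and $C^p(L(T),\mathcal H^q)$, with their bar differentials. The resulting spectral sequences are those of Theorem B. ∎

## 5. Proof of Theorem A

Let $R$ be a unital algebra with a monoid homomorphism $S\to R$, which we suppress from the notation. Suppose $R$ has a $K$-linear involution with $s^*=s^{-1}$. A left $R$-module $V$ gives two functors $e\mapsto eV$ on $L(T)$:

- a covariant functor $\underline V$, in which an arrow $s$ acts by $s$;
- a contravariant functor $\overline V$, in which it acts by $s^{-1}$.

**Lemma 5.1.** *Suppose $H_{>0}(L(T),\underline R)=0$, and let $N$ be the right $R$-module $H_0(L(T),\underline R)$. Then*
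$$H_p(L(T),\underline V)=\operatorname{Tor}_p^R(N,V),\qquad H^p(L(T),\overline V)=\operatorname{Ext}_R^p(N,V),$$
*where in the second formula $N$ is a left module via the involution.*

*Proof.* The complex $C_\bullet(L(T),\underline R)$ is a projective resolution of $N$, since its terms are sums of modules $eR$. Tensoring with $V$ gives $C_\bullet(L(T),\underline V)$. Making $V$ a right module via the involution and applying $\operatorname{Hom}_R(-,V)$ gives $C^\bullet(L(T),\overline V)$. ∎

Take $R=KS$ and $T=S$. The set $fS$ is the disjoint union, over $e\in E$, of the sets of arrows $e\to f$. Hence
$$\underline{KS}=\bigoplus_{e\in E}K[L(S)(e,-)]$$
is projective. Its colimit is $KE$, via $t\mapsto d(t)$. The right action on $KE$ is conjugation, since $d(ts)=s^{-1}d(t)s$. Therefore
$$H_p(L(S),\underline V)=H_p(S,V),\qquad H^p(L(S),\overline V)=H^p(S,V).\tag{8}$$
In particular, the cohomology defined in [DKS] is a case of Lausch cohomology.

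Now let $\theta$ be a unital action, so that (a) holds. By Proposition 3.3(3), $\Lambda$ is flat over $A$ on both sides. Extension of scalars from $A^{\rm ev}$ to $\Lambda^{\rm ev}$, on either side, is the functor $\Lambda\otimes_A-\otimes_A\Lambda$, which is therefore exact. This proves the flatness assertions.

Put $u_s=1_{r(s)}\delta_s$. As in [DKS], the rule $s\cdot m=u_smu_{s^{-1}}$ makes
$$M_A=M/[A,M]\quad\text{and}\quad M^A=\{m:am=ma\text{ for all }a\in A\}$$
into $KS$-modules. By flatness, projective $\Lambda^{\rm ev}$-modules are flat over $A^{\rm ev}$, and injective ones remain injective. So $H_q(A,-)$ and $H^q(A,-)$ are the derived functors of $(-)_A$ and $(-)^A$ on $\Lambda$-bimodules. This gives them the $KS$-module structures used in [DKS].

Let $b_e=1\otimes1_e\otimes1\in B(e)$. For an arrow $s:e\to f$, formula (7) gives $B(s)b_e=u_{s^{-1}}b_fu_s$. Since $I_e=1_eA$ is a bimodule summand of $A$, we have natural isomorphisms
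$$B(e)\otimes_{\Lambda^{\rm ev}}M\cong e\cdot M_A,\qquad b_e\otimes m\mapsto[1_em],$$
$$\operatorname{Hom}_{\Lambda^{\rm ev}}(B(e),M)\cong e\cdot M^A,\qquad \varphi\mapsto\varphi(b_e).$$
Under these, $B(s)$ acts by $s$ and by $s^{-1}$ respectively. Applying this to resolutions of $M$ gives
$$\mathcal H_q=\underline{H_q(A,M)},\qquad\mathcal H^q=\overline{H^q(A,M)}.\tag{9}$$
Theorem B, (8) and (9) give (1). ∎

## 6. Proof of Theorem C

**(i) implies (ii) and (iii).** By Theorem B, we only have to identify the action of a unit $g$. Let $P_\bullet\to A$ be a free bimodule resolution and $\varphi$ a $\theta_g$-semilinear lift of $\theta_g$. Then
$$\lambda\otimes p\otimes\mu\mapsto\lambda\delta_{g^{-1}}\otimes\varphi(p)\otimes\delta_g\mu$$
lifts $B(g)$. It induces the usual action on homology and the usual action, written on the right, on cohomology.

**(ii) implies (i).** Let $I=I_U$ for a finitely generated down-set $U\subseteq E$. We may assume $1\notin U$, since $A$ is stratifying. Choose a cyclic group $G$ of prime order different from $\operatorname{char}K$. Then $KG=K\times D$, where the augmentation ideal $D$ is a nonzero commutative separable algebra.

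Let $S$ be the quotient of $E\times G$ that identifies $(e,g)$ with $(e,h)$ for all $e\in U$ and $g,h\in G$. It is an inverse monoid with semilattice $E$ and unit group $G$. Let $(e,g)$ act as the identity of $I_e$.

Every element of $S$ lies below a unit, and the common lower bounds of two distinct units are the elements of $U$. Hence
$$\Lambda=(A\otimes KG)/(I\otimes D)=A\times(A/I\otimes D).\tag{10}$$

For each $e$, the group $G=\operatorname{Aut}(1)$ acts transitively on the arrows $e\to1$. So the constant contravariant functor $K$ equals the coinvariants $K[L(S)(-,1)]_G$. Since $|G|$ is invertible, it is a summand of a representable functor. Therefore, for every covariant $F$,
$$H_0(L(S),F)=F(1)_G,\qquad H_{>0}(L(S),F)=0.$$
Thus (ii) forces $H_n(\Lambda,M)\cong H_n(A,M)_G$.

Take $M=(A/I\otimes A/I)\otimes D$, with the outer bimodule structure over $A/I$ and the regular one over $D$. As $D$ is separable, $M$ is a projective bimodule over the second factor in (10), and hence over $\Lambda$. The group $G$ acts trivially on $A$, and conjugation by $\delta_g$ is trivial on $M$. For $n>0$ we obtain
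$$0=H_n(\Lambda,M)\cong H_n(A,M)\cong\operatorname{Tor}_n^A(A/I,A/I)\otimes D.$$
The last step is the standard identity $H_n(A,Y\otimes X)=\operatorname{Tor}^A_n(X,Y)$ over a field. So $I$ is stratifying.

**(iii) implies (i).** For the same action, (iii) forces $H^n(\Lambda,-)\cong H^n(A,-)^G$. Apply this to $M^*=\operatorname{Hom}_K(M,K)$ and use $H^n(-,M^*)=H_n(-,M)^*$. ∎

**Examples.** Take $E=\{1,e\}$ and $U=\{e\}$ in this construction.

- Let $A$ be the path algebra of $1\to2\to3$ modulo the path of length two. Let $I$ be generated by the idempotent at vertex $2$. The relation gives $\operatorname{Tor}_2^A(A/I,A/I)\ne0$. So the spectral sequences can fail for a five-dimensional algebra with idempotent domains.
- Let $A$ be the upper triangular $2\times2$ matrices and $I$ the first row. Then $I$ is stratifying, but $A/I$ is not left flat. By (10), $\Lambda^{\rm ev}$ is not flat over $A^{\rm ev}$, although Theorem B applies.

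## 7. Applications

### 7.1. Graded algebras

Let $\Gamma=\bigoplus_{g\in G}\Gamma_g$ be a unital algebra graded by a group $G$. Suppose that $\Gamma_g\Gamma_{g^{-1}}\Gamma_g=\Gamma_g$ and that each ideal $\Gamma_g\Gamma_{g^{-1}}$ of $\Gamma_1$ is s-unital. Such gradings are called *nearly epsilon-strong*. The epsilon-strong gradings of [Je] are those for which these ideals are unital.

Exel's inverse monoid $S(G)$ [Ex] has generators $[g]$ and relations
$$[1]=1,\qquad[g^{-1}][g][h]=[g^{-1}][gh],\qquad[g][h][h^{-1}]=[gh][h^{-1}].$$
Its idempotents are products of elements $[g][g^{-1}]$, and each element lies below exactly one $[g]$.

**Corollary 7.1.** *The sequences (2) hold with $\Lambda=\Gamma$, $A=\Gamma_1$ and $S=S(G)$, over any $K$.*

*Proof.* We have
$$\Gamma_{g^{-1}}\Gamma_{gh}=\Gamma_{g^{-1}}\Gamma_g\Gamma_{g^{-1}}\Gamma_{gh}\subseteq\Gamma_{g^{-1}}\Gamma_g\Gamma_h\subseteq\Gamma_{g^{-1}}\Gamma_{gh},$$
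and symmetrically on the other side. So $[g]\mapsto\Gamma_g$ extends to a homomorphism from $S(G)$ to the monoid of $A$-subbimodules of $\Gamma$. This is a Fell bundle satisfying (a). Its colimit is $\bigoplus_g\Gamma_g$, since the poset $S(G)$ is the disjoint union of the sets ${\downarrow}[g]$. ∎

### 7.2. A Pimsner–Voiculescu type sequence

**Corollary 7.2.** *Let $S$ be the free inverse monoid on a set $Z$, and assume (a) or (b). There is a long exact sequence*
$$\cdots\to H_{n+1}(\Lambda,M)\to\bigoplus_{z\in Z}\operatorname{Tor}_n^{A^{\rm ev}}(I_{d(z)},M)\xrightarrow{\ \partial\ }H_n(A,M)\to H_n(\Lambda,M)\to\cdots.$$
*On the summand $z$, the map $\partial$ is $\mathcal H_n(z)$ minus the map induced by $I_{d(z)}\subseteq A$.*

*Proof.* Consider the sequence of contravariant functors
$$0\to\bigoplus_zK[L(S)(-,d(z))]\to K[L(S)(-,1)]\to K\to0,$$
whose first map is $s\mapsto zs-s$ on the summand $z$. At $e$, this is the augmented chain complex of the Schützenberger graph of $\{s:d(s)=e\}$. That graph is a tree by Munn's theorem [Mu].

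So we have a projective resolution of $K$. The homology sequence (2) therefore has only two nonzero columns, namely the cokernel and the kernel of $\partial$. ∎

Steinberg [St, Theorem A] gives a related resolution for groupoid homology.

### 7.3. Steinberg algebras

Let $\mathcal G$ be an ample groupoid, possibly non-Hausdorff, with locally compact Hausdorff unit space $X$. Let $T$ be its inverse semigroup of compact open bisections. For closed $Y\subseteq\mathcal G$, let $C_c(Y)$ be the $K$-span of the functions $1_{t\cap Y}$ with $t\in T$.

The Steinberg algebra is $R=C_c(\mathcal G)$. Let $C_c(X)$ be its subalgebra of locally constant, compactly supported functions on $X$. Put $A=C_c(X)^+\subseteq R^+$, where $+$ denotes adjoining a unit. Let $\operatorname{Iso}\mathcal G$ be the closed set of arrows with equal source and range.

We use the Tor and Ext description of groupoid (co)homology [Mi, St]:
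$$H_n(\mathcal G,V)=\operatorname{Tor}_n^{R^+}(C_c(X),V),\qquad H^n(\mathcal G,V)=\operatorname{Ext}^n_{R^+}(C_c(X),V).$$
Here bisections act on $C_c(X)$ by conjugation.

For a bimodule with $RM=M=MR$, set
$$H_n(R,M)=\operatorname{Tor}_n^{(R^+)^{\rm ev}}(R,M),\qquad H^n(R,M)=\operatorname{Ext}^n_{(R^+)^{\rm ev}}(R,M).$$
These are the Hochschild groups computed in the category of such bimodules. For compact $X$ they agree with those of §1.

**Theorem D.** *Let $K$ and $\mathcal G$ be arbitrary, and let $RM=M=MR$.*

1. *$H_n(R,M)\cong H_n(\mathcal G,M_A)$. In particular,*
$$H_n(R,R)\cong H_n(\mathcal G,C_c(\operatorname{Iso}\mathcal G)),$$
*where $\mathcal G$ acts by conjugation.*
2. *There is a spectral sequence $H^p(\mathcal G,H^q(A,M))\Rightarrow H^{p+q}(R,M)$. If $X$ is second countable, it reduces to a long exact sequence*
$$\cdots\to H^n(\mathcal G,M^A)\to H^n(R,M)\to H^{n-1}(\mathcal G,H^1(A,M))\to H^{n+1}(\mathcal G,M^A)\to\cdots.$$

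For $K$ a field and $X$ compact, [DKS, §6] gives the first isomorphism and the spectral sequence, in terms of the (co)homology of $T$. Formulas of the second type in part 1 go back to Burghelea for groups and to Crainic [Cr] for complex convolution algebras. Over general $K$, and for Hausdorff $\mathcal G$, [ACM, Theorem 1.1] constructs a surjection between complexes computing its two sides.

*Proof.* **Step 1: a presentation.** Write $C(-)$ for locally constant functions. For closed $Y\subseteq\mathcal G$, extension by zero gives
$$\operatorname{colim}_{t\in T}C(t\cap Y)\cong C_c(Y).\tag{11}$$
The argument is standard. Surjectivity is clear. Suppose $f_1+\dots+f_n=0$ with $f_i\in C(t_i\cap Y)$. The compact support of $f_n$ lies in $\bigcup_{i<n}t_i$. Cover it by finitely many disjoint compact open sets $w\subseteq t_n$, each contained in some $t_i$ with $i<n$. In the colimit, move each $f_n|_w$ from $t_n$ through $w$ to $t_i$. Induction on $n$ proves injectivity.

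Let $S=T\sqcup\{1\}$ act on $A$ by conjugation. This is a unital action, with $\Lambda_t=C(t)$ and $u_t=1_t$ for $t\in T$. By (6) and (11), $\Lambda_T=R$ and $\Lambda/\Lambda_T=A/C_c(X)=K$. So $\Lambda=R^+$.

**Step 2: the second page.** The $KS$-actions on $M_A$ and $M^A$ factor through $R^+$. To see this, let $x\in\Lambda_s$ act by $m\mapsto xmu_{s^{-1}}$. This is well defined because $A$ is commutative, and it is multiplicative. It is compatible with $s\le t$, because $u_{s^{-1}}=u_{t^{-1}}1_{r(s)}$, $1_{r(s)}x=x$, and $A$ acts symmetrically on both modules. This holds for all $R^+$-bimodules, so the actions on the derived functors also factor through $R^+$.

Apply Lemma 2.3 to $F=\underline{R^+}$, $\Phi(e)=I_e$, and the inclusions $\eta_e$. Its hypothesis holds because $1_fR=\operatorname{colim}_{t\in fS}\Lambda_t$ by (6), and left multiplication by $1_t$ maps $I_{d(t)}$ bijectively onto $\Lambda_t$.

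Thus $H_*(L(T),\underline{R^+})$ is $C_c(X)$, concentrated in degree $0$. The class of $1_t$ is $1_{d(t)}$, so the right action is conjugation. Theorem B for the ideal $T$, together with (9) and Lemma 5.1, now gives
$$H_p(\mathcal G,H_q(A,M))\Rightarrow H_{p+q}(R,M),\qquad H^p(\mathcal G,H^q(A,M))\Rightarrow H^{p+q}(R,M).$$

**Step 3: vanishing.** The kernel $J$ of $A^{\rm ev}\to A$ is generated by the central idempotents $1_e\otimes(1-1_e)$ and $(1-1_e)\otimes1_e$, for $e\in E(T)$. Hence $J$ is s-unital and $A$ is flat over $A^{\rm ev}$. So the homology sequence collapses.

If $X$ is second countable, there are countably many such idempotents. Orthogonalizing them shows that $J$ is projective. Then $H^q(A,-)=0$ for $q\ge2$, which gives the long exact sequence.

**Step 4: the case $M=R$.** Elements of $[A,C(t)]$ vanish on $t\cap\operatorname{Iso}\mathcal G$. Conversely, each point of $t\setminus\operatorname{Iso}\mathcal G$ has a compact open neighbourhood $w\subseteq t$ with $r(w)\cap d(w)=\emptyset$. Every $f\in C(w)$ then equals the commutator $[1_{r(w)},f]$.

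By compactness, $[A,C(t)]$ is exactly the kernel of the surjective restriction map $C(t)\to C(t\cap\operatorname{Iso}\mathcal G)$. Taking colimits and using (11) twice gives $R_A\cong C_c(\operatorname{Iso}\mathcal G)$, compatibly with conjugation. ∎

**Remark.** The terms involving $H^1(A,M)$ in part 2 cannot be dropped. Let $K$ be a field of characteristic different from $2$, and let $\mathcal G=\mathbb Z\ltimes\{\pm1\}^{\mathbb Z}$ be the groupoid of the full shift. Then $H^2(\mathcal G,-)=H^2(\mathbb Z,-)=0$.

However, $R$ is the group algebra of $C_2\wr\mathbb Z$. A finitely generated group of $K$-cohomological dimension at most one is virtually free [Du], and $C_2\wr\mathbb Z$ is not. Hence
$$H^2(R,\operatorname{Hom}_K(V,W))=\operatorname{Ext}^2_R(V,W)\neq0$$
for some modules $V,W$. In particular $R$ is not hereditary. This also shows that the conjecture in [St, §5], that algebras of semi-saturated partial actions of free groups on such spaces are hereditary, fails as stated there.

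## References

[AAR] E. R. Alvares, M. M. Alves, M. J. Redondo, *Cohomology of partial smash products*, arXiv:1611.02551.

[ACM] G. Arnone, G. Cortiñas, D. Mukherjee, *Homology of Steinberg algebras*, arXiv:2412.15112.

[BE] A. Buss, R. Exel, *Fell bundles over inverse semigroups and twisted étale groupoids*, arXiv:0903.3388.

[Cr] M. Crainic, *Cyclic cohomology of étale groupoids: the general case*, K-Theory 17 (1999).

[DE] M. Dokuchaev, R. Exel, *Associativity of crossed products by partial actions, enveloping actions and partial representations*, Trans. Amer. Math. Soc. 357 (2005).

[DJ] M. Dokuchaev, E. Jerez, *The twisted partial group algebra and (co)homology of partial crossed products*, arXiv:2311.16999.

[DKS] M. Dokuchaev, M. Khrypchenko, J. J. Simón, *Homology and cohomology of crossed products by inverse monoid actions and Steinberg algebras*, arXiv:2506.20321.

[Du] M. J. Dunwoody, *Accessibility and groups of cohomological dimension one*, Proc. London Math. Soc. 38 (1979).

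[EV] R. Exel, F. Vieira, *Actions of inverse semigroups arising from partial actions of groups*, J. Math. Anal. Appl. 363 (2010).

[Ex] R. Exel, *Partial actions of groups and actions of inverse semigroups*, Proc. Amer. Math. Soc. 126 (1998).

[GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[GZ] P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[Je] E. Jerez, *Homology of epsilon-strongly graded algebras*, arXiv:2507.16778.

[Log] M. Loganathan, *Cohomology of inverse semigroups*, J. Algebra 70 (1981).

[Lor] M. Lorenz, *On the homology of graded algebras*, Comm. Algebra 20 (1992).

[Mi] A. Miller, *Ample groupoid homology and étale correspondences*, J. Noncommut. Geom., doi:10.4171/JNCG/569.

[Mu] W. D. Munn, *Free inverse semigroups*, Proc. London Math. Soc. 29 (1974).

[St] B. Steinberg, *Partial actions of free groups and groupoid homology*, arXiv:2602.15170, version dated February 16, 2026.

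[To] H. Tominaga, *On s-unital rings*, Math. J. Okayama Univ. 18 (1976).

[Wo] M. Wodzicki, *Homological properties of rings of functional-analytic type*, Proc. Natl. Acad. Sci. USA 87 (1990).
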